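# A short proof of local well-posedness for two-dimensional density-dependent MHD with vacuum at infinity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lü, Xu and Zhong proved that the density-dependent incompressible MHD system on $\mathbb R^2$, with vacuum at infinity, has a unique local strong solution. We give a short, self-contained proof of their theorem. The lifespan comes from first-order estimates and Hölder's inequality. One linearized energy inequality then gives both the higher regularity and uniqueness. No bound on the density gradient is used, so the argument also covers discontinuous densities and weaker weights. The Sobolev regularity of the density follows at the end from the chain rule.

## 1. Introduction

For $\mu,\nu>0$ we consider, on $\mathbb R^2$,

$$
\begin{cases}
\rho_t+\operatorname{div}(\rho u)=0,\\
(\rho u)_t+\operatorname{div}(\rho u\otimes u)+\nabla P=\mu\Delta u+H\cdot\nabla H-\tfrac12\nabla|H|^2,\\
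H_t-\nu\Delta H=H\cdot\nabla u-u\cdot\nabla H,\\
\operatorname{div}u=\operatorname{div}H=0,\qquad (\rho,\rho u,H)|_{t=0}=(\rho_0,\rho_0u_0,H_0).
\end{cases}\tag{1}
$$

Equations and initial values are understood in distributions. A solution is *strong* if all derivatives in (1) are locally integrable. Pressures that differ by a function of $t$ are identified.

We write $\|\cdot\|_p$ for the $L^p(\mathbb R^2)$ norm, $\|\cdot\|=\|\cdot\|_2$, and $L^r_tY=L^r(0,T;Y)$. The disc $\{|x|<R\}$ is $B_R$. For a fixed $\eta_0>0$, put

$$\langle x\rangle=(e+|x|^2)^{1/2},\qquad \bar x=\langle x\rangle\log^{1+\eta_0}(e+|x|^2).$$

**Theorem 1** (Lü–Xu–Zhong [1, Theorem 1.1]). *Let $q>2$ and $a>1$. Assume that $0\le\rho_0\not\equiv0$, that $\operatorname{div}u_0=\operatorname{div}H_0=0$, and that*

$$\bar x^a\rho_0\in L^1\cap H^1\cap W^{1,q},\qquad \sqrt{\rho_0}u_0,\ \nabla u_0,\ \bar x^{a/2}H_0,\ \nabla H_0\in L^2.$$

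*Then for some $T>0$ problem (1) has a unique strong solution such that*

$$
\begin{cases}
0\le\rho\in C([0,T];L^1\cap H^1\cap W^{1,q}),\quad \bar x^a\rho\in L^\infty_t(L^1\cap H^1\cap W^{1,q}),\\
\sqrt\rho u,\ \nabla u,\ \bar x^{-1}u,\ H,\ \bar x^{a/2}H,\ \nabla H\in L^\infty_tL^2,\\
\sqrt t\,(\sqrt\rho u_t,\ \nabla P,\ \nabla^2u,\ H_t,\ \nabla^2H)\in L^\infty_tL^2,\\
\nabla u\in L^2_tH^1\cap L_t^{(q+1)/q}W^{1,q},\quad \sqrt t\,\nabla u\in L^2_tW^{1,q},\\
\nabla P\in L^2_tL^2\cap L_t^{(q+1)/q}L^q,\quad \nabla H\in L^2_tH^1,\\
\sqrt\rho u_t,\ H_t,\ \bar x^{a/2}\nabla H,\ \sqrt t\,(\bar x^{a/2}\nabla H,\ \nabla u_t,\ \nabla H_t,\ \bar x^{-1}u_t)\in L^2_tL^2,
\end{cases}\tag{2}
$$

*and $\inf_{0\le t\le T}\int_{B_R}\rho(t)\ge\frac14\int\rho_0$ for some $R>0$.*

The condition $\rho_0\not\equiv0$ is implicit in [1], whose proof normalizes the mass to one. It is necessary for uniqueness; see the remark at the end.

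### Previous results

The proof in [1] builds on the weighted method of Li–Liang [3] and Lü–Huang [4]. Liang [5] had treated the case $H=0$. Lü, Xu and Zhong [2] then showed that the solution is global, taking Theorem 1 as input.

For $H=0$, merely bounded densities with vacuum were treated by Danchin–Mucha [6] on bounded domains and the torus, and by Prange–Tan [7] and Hao–Shao–Wei–Zhang [8] on $\mathbb R^2$. Fan–Lü–Wang [9] (for $H=0$) and Wang [10] (for MHD) recently obtained global results with variable viscosity, for Sobolev densities with finite second moment. Their local existence lemmas need no weight on $\nabla\rho_0$ or $H_0$, but are stated without proof. I know of no proof of Theorem 1 simpler than the one in [1].

### What is new

Let $V=\{v\in H^1_{\rm loc}:\nabla v\in L^2\}$, with the Hilbert norm $\|v\|_V^2=|v_{B_1}|^2+\|\nabla v\|^2$, where $v_B$ is the mean of $v$ over $B$. Let $V_\sigma$ be the subspace of divergence-free fields. Write

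$$w=\bar x^{a/2},\qquad Z=(u,H),\qquad \dot u=u_t+u\cdot\nabla u.$$

We derive Theorem 1 from the following statement. It allows density patches and every $a>0$, and to my knowledge it is new for MHD.

**Theorem 2.** *Let $a>0$. Assume that $0\le\rho_0\not\equiv0$, $w^2\rho_0\in L^1\cap L^\infty$, $u_0,H_0\in V_\sigma$ and $wH_0\in L^2$. Then for some $T>0$ problem (1) has a unique solution with $\rho\ge0$ and*

$$
\begin{cases}
w^2\rho\in L^\infty_t(L^1\cap L^\infty),\quad u\in L^\infty_tV,\quad \sqrt t\,u_t\in L^2_tV,\quad\nabla u\in L^1_tL^\infty,\\
wH,\ \nabla H,\ \sqrt t\,(\sqrt\rho u_t,\ H_t,\ \nabla^2Z,\ \nabla P)\in L^\infty_tL^2,\\
w\nabla H,\ \sqrt\rho u_t,\ H_t,\ \nabla^2Z,\ \nabla P,\ \sqrt t\,\nabla H_t\in L^2_tL^2.
\end{cases}\tag{S}
$$

*For every $2<q<\infty$ it also satisfies*

$$(\nabla^2u,\nabla P)\in L_t^{(q+1)/q}L^q,\qquad \sqrt t\,(\nabla^2u,\nabla P)\in L^2_tL^q.\tag{3}$$

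In class (S), $u$ is locally $H^1$ in space-time for $t>0$. Hence $(\rho u)_t+\operatorname{div}(\rho u\otimes u)=\rho\dot u$.

The two proofs compare as follows.

| Step | In [1] | Here |
|---|---|---|
| Approximate solutions | A nonlinear existence theorem on discs, stated without proof, and an auxiliary Stokes problem for the data | Picard iteration on $\mathbb R^2$ |
| Lifespan | A doubly exponential inequality, closed through bounds on $\nabla u_t$, on $\nabla^2u$ in $L^q$ and on $\nabla(\bar x^a\rho)$ | First-order estimates and Hölder's inequality |
| Density | Separate differential inequalities for local mass, moment, gradient and differences | One flow formula |
| Magnetic field | Additional evolution estimates for $H$ in $L^4$ and for $\bar x^{a/2}\nabla H$ | Not needed |
| Time derivatives and uniqueness | Separate computations | One inequality |

Several ideas are borrowed, although everything is proved below. Lemma 3(a),(b) is a form of the weighted inequalities in [11, Appendix B] and [3]. Steps 2 and 3 of Section 3 use multipliers from [1, 2, 4]. Projecting only the momentum equation is the semi-Galerkin idea of [12]. Strong convergence of densities from conservation of norms is due to DiPerna–Lions [13]. Comparing densities in a negative norm follows Hoff [14] and [7, 8].

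We use only textbook tools:

- the Poincaré, Sobolev, Morrey and one-dimensional Hardy inequalities, and Rellich's theorem;
- the Gagliardo–Nirenberg inequality $\|\varphi\|_r\le C\|\varphi\|^{2/r}\|\nabla\varphi\|^{1-2/r}$ for $2\le r<\infty$;
- boundedness of the Riesz transforms on $L^q$ for $1<q<\infty$;
- flows of Lipschitz vector fields;
- solvability in $H^k$ of the linear heat equation with lower-order terms whose coefficients are continuous in time with values in $C_b^\infty$.

## 2. Three tools

The weight satisfies $w\ge\langle x\rangle^{a/2}$ and $|\nabla^k\log w|\le C_k\langle x\rangle^{-1}$ for $k\ge1$. **Throughout, $p$ denotes any finite exponent with $p\ge4+8/a$.** Constants may depend on the exponents. We fix $\chi\in C_c^\infty(B_2)$ with $\chi=1$ on $B_1$, and put $\chi_R=\chi(\cdot/R)$.

### 2.1. Elements of $V$ grow slowly

**Lemma 3.** *(a) For $v\in V$,*

$$\|w^{-1/2}v\|_p+\|v/\bar x\|\le C\|v\|_V,\qquad \|w^{-1/2}v\|_\infty+\|v/\langle x\rangle\|_\infty\le C(\|v\|_V+\|\nabla v\|_{8/3}).$$

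*(b) Suppose that, for some $K\ge1$,*

$$\rho\ge0,\qquad\|w^2\rho\|_{L^1\cap L^\infty}\le K,\qquad\int_{B_K}\rho\ge1/K.\tag{K}$$

*Then for $2\le r<\infty$, with constants depending on $K$,*

$$\|\sqrt{w\rho}\,v\|_r\le C\|v\|_V,\qquad \|v\|_V\le C(\|\sqrt\rho v\|+\|\nabla v\|).$$

*(c) $H^1\cap V_\sigma$ is dense in $V_\sigma$.*

*Proof.* (a) The Poincaré–Sobolev inequality gives $\|v-v_{B_R}\|_{L^p(B_R)}\le CR^{2/p}\|\nabla v\|$. In particular $|v_{B_{2R}}-v_{B_R}|\le C\|\nabla v\|$. Therefore

$$\|v-v_{B_1}\|_{L^p(B_R)}\le CR^{2/p}\log(2R)\,\|\nabla v\|\qquad(R\ge1).\tag{4}$$

Let $\delta=\min(1,a/4)$, so that $\delta>2/p$. Summing over dyadic annuli gives $\|\langle x\rangle^{-\delta}v\|_p\le C\|v\|_V$, which implies the $L^p$ bound. The sup bounds then follow from Morrey's inequality $|v(x)|\le C\|v\|_{L^p(x+B_1)}+C\|\nabla v\|_{8/3}$.

For the bound on $v/\bar x$, apply Hardy's inequality $\int_0^\infty |g|^2s^{-2}ds\le4\int_0^\infty|g'|^2ds$ to $g=(1-\chi)v$ along rays, with $s=\log|x|$. The part $\chi v$ is controlled by (4).

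(b) Write $\sqrt{w\rho}\,v=(w\sqrt\rho)(w^{-1/2}v)$. Since $w\sqrt\rho\in L^2\cap L^\infty$, the first bound follows from (a) with $p>r$. The second follows from (4) and

$$K^{-1/2}|v_{B_1}|\le\|\sqrt\rho v\|+K^{1/2}\|v-v_{B_1}\|_{L^2(B_K)}.$$

(c) Let $S_k$ be the Fourier cutoff to $1/k\le|\xi|\le k$. For $v\in V_\sigma$, the field $v_k=\sum_j\Delta^{-1}\partial_jS_k\partial_jv$ lies in $H^1\cap V_\sigma$, and $\nabla v_k=S_k\nabla v\to\nabla v$ in $L^2$. So it remains to approximate a constant vector $c$.

Write $c=\nabla^\perp\ell$ with $\ell$ linear. The fields $\nabla^\perp(\chi_R\ell)$ equal $c$ on $B_R$, and they are bounded in $V$ by scaling. Hence they converge weakly to $c$. This suffices, because a closed subspace is weakly closed. ∎

We measure a pair $Z=(u,H)$ by the single quantity

$$b=1+\|u\|_V+\|H\|_{H^1}+\|\nabla Z\|_{8/3}.$$

Lemma 3(a) and Sobolev embedding give

$$\|w^{-1/2}u\|_\infty+\|u/\langle x\rangle\|_\infty+\|H\|_\infty\le Cb.\tag{5}$$

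Since $|\nabla\dot u|\le|\nabla u_t|+|\nabla u|^2+|u||\nabla^2u|$ and $\|\nabla u\|_4^2\le Cb\|\nabla^2u\|$, we also have

$$\|w^{-1/2}\dot u\|_p+\|w^{-1/2}\nabla\dot u\|\le C\big(\|u_t\|_V+b\|\nabla u\|_{H^1}\big).\tag{6}$$

In class (S), $b\le C(1+\|\nabla^2Z\|^{1/4})$, so $b\in L^8(0,T)$.

### 2.2. Transport

Let $\operatorname{div}u=0$, $\nabla u\in L^1_tL^\infty$ and $\Lambda:=\int_0^T\|u/\langle x\rangle\|_\infty\,dt<\infty$. Let $X_{t,s}$ be the flow of $u$ from time $s$ to time $t$. These maps preserve measure and are uniformly Lipschitz. Differentiating $\log\langle x\rangle$ and $\log w$ along trajectories gives

$$e^{-C\Lambda}\le\frac{\langle X_{t,s}(x)\rangle}{\langle x\rangle},\ \frac{w(X_{t,s}(x))}{w(x)}\le e^{C\Lambda}.\tag{7}$$

Suppose that $\theta$ is bounded, $j\in L^1_tL^1_{\rm loc}$, and $\theta_t+\operatorname{div}(\theta u)=-\operatorname{div}j$. For $\phi\in C_c^\infty$, the function $\phi\circ X_{t,s}$ is compactly supported, Lipschitz in $x$, and annihilated by $\partial_s+u\cdot\nabla$. It is an admissible test function by mollification, and we obtain

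$$\int\theta(t)\phi=\int\theta(0)\,\phi\circ X_{t,0}+\int_0^t\!\!\int j\cdot\nabla(\phi\circ X_{t,s})\,dx\,ds.\tag{8}$$

In particular, every bounded solution of the mass equation is $\rho(t)=\rho_0\circ X_{0,t}$. By (7), **if $\rho_0$ satisfies (K), then so does $\rho(t)$, with a constant depending only on $K$ and $\Lambda$.** The Lipschitz norm of $u$ does not enter this constant.

### 2.3. The linearized inequality

Both the time derivative of a solution and the difference of two solutions satisfy a system of the form

$$
\begin{aligned}
(\rho+\varepsilon)v_t+\rho u\cdot\nabla v-\mu\Delta v-H\cdot\nabla h&=h\cdot\nabla\tilde H-\rho v\cdot\nabla\tilde u-\theta A,\\
h_t+u\cdot\nabla h-\nu\Delta h-H\cdot\nabla v&=h\cdot\nabla\tilde u-v\cdot\nabla\tilde H.
\end{aligned}\tag{9}
$$

Here $0\le\varepsilon\le1$. The first equation is only required in weak form, against a space of test fields that contains $v(t)$. Set

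$$E=\int(\rho+\varepsilon)|v|^2+|h|^2,\qquad N^2=E+\|\nabla v\|^2+\|\nabla h\|^2,$$

$$g=1+\|\nabla\tilde Z\|_{H^1}+\|w\nabla\tilde H\|,\qquad c=\min(\mu,\nu).$$

**Lemma 4.** *Let $\rho$ satisfy the mass equation with velocity $u$, and let (K) hold. Let $Z$ and $\tilde Z=(\tilde u,\tilde H)$ be pairs of divergence-free fields with the regularity in (S). Let $(v,h)$ solve (9) and belong to $H^1(\tau,T;V\times H^1)$ for all $\tau>0$. Then $\|v\|_V\le CN$ and*

$$E'+cN^2\le Cg^2E+2\Big|\int\theta A\cdot v\Big|,\tag{10}$$

*where $C$ depends only on $K,\mu,\nu,a,\eta_0$.*

*Proof.* The first claim is Lemma 3(b). Test (9) with $(v,h)$. The transport terms combine with the time derivatives to give $E'/2$. The two coupling terms on the left sum to $-\int H\cdot\nabla(v\cdot h)=0$. To justify these integrations by parts, insert $\chi_R$. The errors are at most

$$C\int_{|x|>R}\Big(b\,(\rho|v|^2+|h|^2)+|H||v||h|\Big).$$

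They vanish as $R\to\infty$, because $\||H||v|\|\le C\|wH\|_{H^1}\|v\|_V$ by Lemma 3(a). Thus

$$\tfrac12E'+c(N^2-E)\le\sqrt E\,\Big(\|\sqrt\rho\,|v||\nabla\tilde u|\|+\||h||\nabla\tilde u|\|+2\||v||\nabla\tilde H|\|\Big)+\Big|\int\theta A\cdot v\Big|.$$

Each norm in the bracket is at most $CgN$. For the first two, put both factors in $L^4$ and use Lemma 3(b). For the third, take $1/s=1/2-2/p$ and write

$$\int|v|^2|\nabla\tilde H|^2\le\|w^{-1/2}v\|_p^2\,\|w\nabla\tilde H\|\,\|\nabla\tilde H\|_s\le CN^2g^2.$$

Young's inequality gives (10). ∎

## 3. Existence in Theorem 2

### Step 1. Approximate solutions

Let $Y_n$ be the space of divergence-free $L^2$ fields with Fourier support in $|\xi|\le n$. All $H^k$ norms are equivalent on $Y_n$. Let $\mathbb P_n$ be the orthogonal projection onto $Y_n$. It converges strongly to the Leray projection $\mathbb P$.

By Lemma 3(c), we can choose $u_0^n\in Y_n$ with $u_0^n\to u_0$ in $V$. Put $\varepsilon=(n+\|u_0^n\|^2)^{-1}$. Let $\rho_0^n$ and $H_0^n$ be the mollifications of $1_{B_n}\rho_0$ and $H_0$ at scale $1/n$. The values of $w$ on any unit disc are comparable. So $wH_0^n$ is bounded in $L^2$, and for large $n$ the densities $\rho_0^n$ satisfy (K) with a fixed $K$.

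With these data we solve, for $u(t)\in Y_n$,

$$
\begin{gathered}
\rho_t+u\cdot\nabla\rho=0,\qquad H_t-\nu\Delta H=H\cdot\nabla u-u\cdot\nabla H,\\
\mu\Delta u=\mathbb P_nf,\qquad f:=\varepsilon u_t+\rho\dot u-\operatorname{div}(H\otimes H)+\tfrac12\nabla|H|^2.
\end{gathered}\tag{11}
$$

For given $u\in C_tY_n$, the first two equations are linear. The density is nonnegative, smooth in $x$ and compactly supported. The equation for $wH$ is a heat equation with lower-order coefficients in $C_tC_b^\infty$, so $wH\in C^1_tH^k$ for every $k$. Also $\operatorname{div}H=0$, since $(\partial_t+u\cdot\nabla-\nu\Delta)\operatorname{div}H=0$. For $u,\tilde u$ in a bounded subset of $C_tY_n$, characteristics and the $L^2$ estimate give

$$\|(\rho-\tilde\rho)(t)\|_\infty+\|(H-\tilde H)(t)\|\le C_n\int_0^t\|u-\tilde u\|\,ds.$$

The operator $\varepsilon+\mathbb P_n\rho$ on $Y_n$ is self-adjoint and at least $\varepsilon$. So the last equation in (11) reads

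$$u_t=(\varepsilon+\mathbb P_n\rho)^{-1}\big[\mu\Delta u+\mathbb P_n(\operatorname{div}(H\otimes H)-\rho u\cdot\nabla u)\big].$$

For $\rho\ge0$, the right side is a smooth function of $(\rho,u,H)\in L^\infty\times Y_n\times L^2$, and it is Lipschitz on bounded sets. Picard iteration therefore gives a solution, which continues as long as $\|u\|$ stays bounded. The equations then show that $Z\in C^2_tH^k$ for every $k$.

Testing with $(u,H)$ gives

$$\frac12\frac d{dt}\int\big((\rho+\varepsilon)|u|^2+|H|^2\big)+\mu\|\nabla u\|^2+\nu\|\nabla H\|^2=0.$$

Hence the approximate solution is global, and $\|\sqrt\rho u\|\le C$. From here on, constants do not depend on $n$.

### Step 2. A uniform lifespan

The function $b$ is continuous and at least $1$. So we may define $T_n\le1$ by

$$\int_0^{T_n}b^6\,dt=1.$$

We will prove that $\int_0^{T_n}b^8\,dt\le C$. Hölder's inequality then gives $1\le CT_n^{1/4}$, which is a uniform lower bound for $T_n$. All estimates in this step are on $[0,T_n]$.

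**Weights.** By (5) we have $\Lambda\le C$, so $\rho(t)$ satisfies (K) uniformly. Lemma 3(b) therefore applies, and (5) gives

$$\sqrt{w\rho}\,|u|\le Cb.\tag{12}$$

Test the magnetic equation with $w^2H$ and use (5):

$$
\begin{aligned}
\frac12\frac d{dt}\|wH\|^2+\nu\|w\nabla H\|^2&\le C\|wH\|\|w\nabla H\|+Cb\|wH\|^2+\|\nabla u\|\|wH\|_4^2\\
&\le Cb\,\|wH\|\big(\|wH\|+\|w\nabla H\|\big).
\end{aligned}
$$

Young's and Gronwall's inequalities give

$$\sup_t\|wH\|^2+\int_0^{T_n}\|w\nabla H\|^2dt\le C.\tag{13}$$

**Nonlinear terms.** Put

$$F=\|\sqrt\rho\,u\cdot\nabla u\|+\||H||\nabla Z|\|+\|u\cdot\nabla H\|.$$

The first two terms are at most $Cb^2$. The third satisfies

$$\|u\cdot\nabla H\|^2\le Cb^2\int w|\nabla H|^2\le Cb^3\|w\nabla H\|.$$

By (13) and the definition of $T_n$, we get $\int_0^{T_n}F^2\,dt\le C$.

**First derivatives.** Squaring the magnetic equation gives

$$\nu\frac d{dt}\|\nabla H\|^2+\|H_t\|^2+\nu^2\|\Delta H\|^2\le F^2.$$

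So $H$ is bounded in $L^\infty_tH^1$, and $H_t$ is bounded in $L^2_tL^2$. Testing the momentum equation with $u_t$ gives

$$
\begin{aligned}
\frac d{dt}\Big(\frac\mu2\|\nabla u\|^2+\int H\otimes H:\nabla u\Big)+\int(\rho+\varepsilon)|u_t|^2
&=\int(H\otimes H)_t:\nabla u-\int\rho(u\cdot\nabla u)\cdot u_t\\
&\le F\big(2\|H_t\|+\|\sqrt\rho u_t\|\big).
\end{aligned}
$$

Here $|\int H\otimes H:\nabla u|\le\|H\|_4^2\|\nabla u\|\le C\|\nabla u\|$. Let $E$ and $N$ be as in Section 2.3 with $(v,h)=(u_t,H_t)$, and put $D=1+\sqrt E$. Integrating in time and using Lemma 3(b), we obtain

$$\sup_t\big(\|u\|_V+\|H\|_{H^1}\big)+\int_0^{T_n}D^2\,dt\le C.\tag{14}$$

**Second derivatives at a fixed time.** By (5), (12) and (14),

$$\mu\|\Delta u\|\le\|f\|\le C(D+b).$$

Test the magnetic equation with $\Delta H$, and integrate the transport term by parts:

$$\nu\|\Delta H\|^2=\int(H_t-H\cdot\nabla u)\cdot\Delta H-\sum_k\int(\partial_ku\cdot\nabla H)\cdot\partial_kH\le C(D+b)\|\Delta H\|.$$

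We used $\|\nabla u\|\|\nabla H\|_4^2\le C\|\Delta H\|$. Thus $\|\nabla^2Z\|\le C(D+b)$. On the other hand, (14) and the Gagliardo–Nirenberg inequality give $b^4\le C(1+\|\nabla^2Z\|)$. Absorbing $b$, we find

$$b^4+\|\nabla Z\|_{H^1}+\|\sqrt\rho\,\dot u\|+\|f\|\le CD.\tag{15}$$

By (14) and (15), $\int_0^{T_n}b^8\,dt\le C$, as claimed. Hence $T_n\ge T$ for some $T>0$ independent of $n$.

### Step 3. Time derivatives

Differentiate (11) in $t$. The pair $(v,h)=(u_t,H_t)$ solves (9) with test space $Y_n$, with $\tilde Z=Z$, $\theta=\rho_t$ and $A=\dot u$. By (13)–(15), $g$ is bounded in $L^2(0,T)$. By (12), (6) and (15),

$$
\begin{aligned}
\Big|\int\rho_t\,\dot u\cdot u_t\Big|=\Big|\int\rho u\cdot\nabla(\dot u\cdot u_t)\Big|
&\le Cb\Big(\|w^{-1/2}\nabla\dot u\|\|\sqrt\rho u_t\|+\|\sqrt\rho\,\dot u\|\|\nabla u_t\|\Big)\\
&\le CbD\,(N+bD).
\end{aligned}
$$

Lemma 4 now gives $E'+\frac c2N^2\le C(g^2+b^2)(1+E)$. Multiply by $t$, recall that $\int_0^TE\,dt\le C$, and apply Gronwall's inequality:

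$$\sup_t\,tD^2+\int_0^TtN^2\,dt\le C.\tag{16}$$

We have $\|\varepsilon u_t\|_p\le C\varepsilon\|u_t\|_{H^1}\le CN$. So (5), (6) and (15) give $\|f\|_p\le C(N+bD)$. Together with (14)–(16), this yields

$$\|f\|_{L^2_tL^2}+\|\sqrt t f\|_{L^\infty_tL^2}+\|\sqrt t f\|_{L^2_tL^p}\le C.\tag{17}$$

### Step 4. Passage to the limit

Restore the index $n$. Along a subsequence, $(\rho^n,Z^n,f^n)$ converges weakly or weakly-* to some $(\rho,Z,f)$, and $f$ satisfies (17). For all $\tau,R>0$, the sequence $Z^n$ is bounded in $H^1((\tau,T)\times B_R)$ and in $L^\infty_tL^2(B_R)$. By Rellich's theorem it converges strongly in $L^2((0,T)\times B_R)$. So the mass equation, with datum $\rho_0$, and the magnetic equation pass to the limit. We also get $\mu\Delta u=\mathbb Pf$. Define $P$ by $\nabla P=\mathbb Pf-f$.

**Proof of (3).** The Riesz transforms give $\|\nabla^2u\|_q+\|\nabla P\|_q\le C\|f\|_q$ for $2\le q<\infty$. For $2<q<p$, write $1/q=(1-\lambda)/2+\lambda/p$. By (17),

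$$t^{\lambda/2}\|f\|_q\le\|f\|^{1-\lambda}\big(\sqrt t\,\|f\|_p\big)^\lambda\in L^2(0,T).$$

In particular $\sqrt t f\in L^2_tL^q$. As $p\to\infty$, we have $(1+\lambda)/2\to1-1/q$. So for large $p$ we have $(1+\lambda)/2<q/(q+1)$, and Hölder's inequality in time gives $f\in L_t^{(q+1)/q}L^q$. This proves (3), and hence $\nabla u\in L^1_tL^\infty$.

**Identification of $f$.** Section 2.2 now gives $\rho(t)=\rho_0\circ X_{0,t}$, and shows that $\rho$ satisfies (K). Therefore

$$\|\rho^n(t)\|=\|\rho_0^n\|\to\|\rho_0\|=\|\rho(t)\|.$$

It follows that $\rho^n\to\rho$ strongly in $L^2_tL^2$. Along a further subsequence, the convergence is bounded and almost everywhere.

Each product in $f^n$, and also $\sqrt{\rho^n}u^n_t$, now consists of one strongly and one weakly convergent factor in $L^2_{\rm loc}((0,T)\times\mathbb R^2)$. Moreover $\varepsilon u_t^n\to0$ in $L^2_tL^2$ by (14). Thus $f=\rho\dot u-H\cdot\nabla H+\frac12\nabla|H|^2$, and the momentum equation holds. The bounds (13)–(17) give (S).

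**Initial values.** Both $H^n$ and $\rho^nu^n$ are bounded in $H^1(0,T;H^{-1})$. For the momentum, this follows from $(\rho u)_t=\rho\dot u-\operatorname{div}(\rho u\otimes u)$ and $\|\sqrt\rho u\|_4\le C$. Their initial values therefore pass to the limit. ∎

## 4. Uniqueness in Theorem 2

Let $(\rho,Z)$ and $(\tilde\rho,\tilde Z)$ be two solutions in (S) with the same data. By Section 2.2, both densities satisfy (K). Put

$$\theta=\rho-\tilde\rho,\qquad(v,h)=Z-\tilde Z,\qquad A=\tilde u_t+\tilde u\cdot\nabla\tilde u.$$

For almost every $t$ and all $\varphi\in H^1\cap V_\sigma$, the momentum equation gives

$$\int\rho\dot u\cdot\varphi+\mu\int\nabla u:\nabla\varphi=\int(H\cdot\nabla H)\cdot\varphi.$$

By Lemma 3, each term is continuous in $\varphi\in V$, and the identity extends to all of $V_\sigma$. Subtracting the equations of the two solutions gives (9) with $\varepsilon=0$ and test space $V_\sigma$. Hence (10) holds.

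**The energy tends to zero as $t\to0$.** We have $\|h(t)\|\to0$ because $h_t\in L^2_tL^2$. Any sequence $t\to0$ has a subsequence along which $u(t)\to u_*$ and $\tilde u(t)\to\tilde u_*$ in $L^2_{\rm loc}$. Both densities tend to $\rho_0$ weakly-* in $L^\infty$. So the initial condition gives $\rho_0u_*=\rho_0u_0=\rho_0\tilde u_*$, and $\int_{B_R}\rho|v|^2\to0$ for each $R$. The tails are uniformly small, since $\int w\rho|v|^2\le C$ by Lemma 3(b). Thus $E(0+)=0$.

**The density term.** We have $\theta_t+\operatorname{div}(\theta\tilde u)=-\operatorname{div}(\rho v)$ and $\theta(0)=0$. Let $1/r=1/2+1/p$, so that the conjugate exponent satisfies $2<r'<\infty$. Apply (8) and (7) to the flow of $\tilde u$, which is Lipschitz and preserves measure. With Lemma 3(b), this gives

$$\Big|\int\theta(t)\phi\Big|\le C\|w^{-1}\nabla\phi\|_r\int_0^t\|w\rho v\|_{r'}\,ds\le C\|w^{-1}\nabla\phi\|_r\int_0^tN\,ds.\tag{18}$$

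By cutoff and mollification, (18) extends to every $\phi$ with $w^{-1}\phi\in L^p$ and $w^{-1}\nabla\phi\in L^r$. Indeed $\theta\phi\in L^1$, and

$$\|w^{-1}\phi\nabla\chi_R\|_r\le\|\nabla\chi\|\,\|w^{-1}\phi\|_{L^p(|x|>R)}\to0.$$

Take $\phi=(A\cdot v)(t)$. Then $w^{-1}\phi\in L^p$, by (6) and Lemma 3(a) with exponent $2p$. The same bounds with exponent $p$ give

$$\|w^{-1}\nabla\phi\|_r\le\|w^{-1/2}\nabla A\|\,\|w^{-1/2}v\|_p+\|w^{-1/2}A\|_p\|\nabla v\|\le CkN.$$

Here $k=\|\tilde u_t\|_V+\tilde b\|\nabla\tilde u\|_{H^1}$, and $\tilde b$ is the quantity $b$ for $\tilde Z$. By (S), $\sqrt t\,k\in L^2(0,T)$. Now (18) gives

$$2\Big|\int\theta A\cdot v\Big|\le CkN\int_0^tN\,ds\le\frac c2N^2+Ctk^2\int_0^tN^2\,ds.$$

**Conclusion.** By (10), the function $G=E+\frac c2\int_0^tN^2ds$ satisfies

$$G'\le C(g^2+tk^2)\,G,\qquad G(0+)=0.$$

The coefficient is integrable, so $G=0$. Then $h=0$, and $v=0$ because $\|v\|_V\le CN$. Finally, $\theta=0$ by (18), and $\nabla P=\nabla\tilde P$ by the momentum equation. ∎

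## 5. Proof of Theorem 1

Since $W^{1,q}\subset L^\infty$, the data satisfy the hypotheses of Theorem 2, and every solution in class (2) belongs to (S). This proves uniqueness.

For existence, take the solution given by Theorem 2. All assertions in (2) after the first line follow from (S), (3), Lemma 3 and the embedding $H^1\subset L^q$. It remains to treat $\rho(t)=\rho_0\circ X_{0,t}$.

For $s\in\{2,q\}$, the norm $\|w^2\varphi\|_{W^{1,s}}$ is equivalent to $\|w^2\varphi\|_s+\|w^2\nabla\varphi\|_s$. The maps $X_{0,t}$ preserve measure, are uniformly bi-Lipschitz, and satisfy (7). By the chain rule, composition with them is uniformly bounded on $L^1\cap H^1\cap W^{1,q}$, with or without the weight $w^2=\bar x^a$. This gives the weighted bound in (2).

Since $\nabla u\in L^1_tW^{1,q}\subset L^1_tC_b$, both $X_{0,t}(x)$ and $\nabla X_{0,t}(x)$ are continuous in $(t,x)$. So $t\mapsto\varphi\circ X_{0,t}$ is continuous in $L^1\cap H^1\cap W^{1,q}$ for $\varphi\in C_c^\infty$. By density and uniform boundedness, the same holds for $\varphi=\rho_0$.

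It follows that $\rho_t=-u\cdot\nabla\rho$ and all other derivatives in (1) are locally integrable, so the solution is strong. Finally,

$$\int_{B_R}\rho(t)\ge\int\rho_0-R^{-a}\|\bar x^a\rho(t)\|_1\ge\frac14\int\rho_0$$

for all $t\le T$, once $R$ is large. ∎

**Remark (zero mass).** If $\rho_0\equiv0$, uniqueness fails: when $H_0=0$, every constant $u$ gives a solution in class (2) with $\rho=0$ and $H=0$. Existence still holds. Positive mass was used only through the second inequality of Lemma 3(b). To replace it, add the term $|B_1|^{-1}1_{B_1}(u_t)_{B_1}$ to $f$ in (11). This adds $|u_{B_1}|^2$ to the basic energy and $|v_{B_1}|^2$ to $E$, and Section 3 applies as before. Testing the limit equation with constant vectors, as Lemma 3(c) allows, gives $(u_t)_{B_1}=0$. So the added term vanishes.
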